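\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hc}{\mathcal{H}}
\newcommand{\hspec}{\mathcal{H}\mbox{-}\mathrm{Spec}}
\newcommand{\mnk}{O_q(\mathcal{M}_n(\mathbb{K}))}
\newcommand{\mmnk}{O_q(\mathcal{M}_{m,n}(\mathbb{K}))}
\newcommand{\ia}{i,\alpha}
\newcommand{\detq}{\operatorname{det}_q}
\newcommand{\wA}{\widehat{A}}
\newcommand{\preuve}{\noindent\textit{Proof.} }
\newcommand{\fin}{\hfill$\blacksquare$\medskip}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{obs}[theo]{Observation}
\newtheorem{defi}[theo]{Definition}
\newtheorem{nota}[theo]{Notation}
\newtheorem{rem}[theo]{Remark}

\title{Counting rank $t$ $\hc$-primes in quantum matrices\\ by Gaussian elimination.}
\author{Claude}
\date{Autonomous unpublished manuscript}

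\begin{document}
\maketitle

\begin{abstract}
Let $\K$ be a field and let $q\in\K^*$ be a non-root of unity. Launois proved that $\mnk$ has exactly $(t!)^2S(n+1,t+1)^2$ $\hc$-primes of rank $t$, where $S$ denotes the Stirling numbers of the second kind. We give a short direct proof, which also covers rectangular matrices. Gaussian elimination along the last row gives a recurrence for the rank generating polynomial, and this recurrence reduces to that of the Stirling numbers. The proof needs neither Cauchon's classification of the $\hc$-primes, nor the Goodearl--Lenagan factorization, nor poly-Bernoulli numbers.
\end{abstract}

\section{Introduction.}

Let $\K$ be a field, let $q$ be a nonzero element of $\K$ of infinite multiplicative order, and let $R=\mnk$ be the algebra of $n\times n$ quantum matrices. The torus $\hc=(\K^*)^{2n}$ acts on $R$ by rescaling the rows and the columns of the matrix of generators. An $\hc$-invariant prime ideal, or $\hc$-prime, has rank $t$ if it contains every quantum minor of size $t+1$ and misses some quantum minor of size $t$.

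Goodearl and Letzter \cite{gl1} showed that the $\hc$-primes are finite in number and govern the whole prime spectrum of $R$. Cauchon \cite{c1,c2} classified and counted them. Goodearl and Lenagan \cite{glen1} factored them into pairs of $\hc$-primes of localized step-triangular algebras, and deduced that the number of those of rank $t$ is a square. With McCammond, they conjectured that this number is $(t!)^2S(n+1,t+1)^2$.

The conjecture was proved by Launois \cite[Theorem 3.11]{lau}. He first uses Cauchon's classification to construct $\hc$-primes of the step-triangular algebras. Through \cite{glen1}, this gives a lower bound for each $t$. He then checks, by two formulas for the poly-Bernoulli numbers \cite{kaneko1,kaneko2}, that these bounds add up to Cauchon's total, so that they are all sharp. Later, for $\K=\mathbb{C}$ and $q$ transcendental, he described the rank $t$ $\hc$-primes by restricted permutations \cite{lau2}; that description takes the formula as an input. A Poisson analogue of the factorization, for rectangular matrices, is due to Brown, Goodearl and Yakimov \cite{bgy}.

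The purpose of this paper is to obtain the formula by a direct induction on the number of rows. We show (Theorem \ref{main}) that $\mmnk$ has
$$t!\,S(m+1,t+1)\cdot t!\,S(n+1,t+1)$$
$\hc$-primes of rank $t$; Launois's theorem is the case $m=n$. The rank of an $\hc$-prime $P$ is the ordinary rank of a matrix $M_P$ over a skew-field (Section \ref{secrank}). We remove the last row of $M_P$ one entry at a time, from right to left, using each nonzero entry as a pivot. The rank of the first $k$ columns is easy to follow through this process (Sections \ref{seccorner} and \ref{secrow}). The outcome is a two-term recurrence, which we solve in Section \ref{seccount}.

The removal of one entry is Cauchon's deleting derivations step \cite{c1,c2}; for its effect on $\hc$-primes see also \cite[Theorem 2.3]{llr1}. We include a short proof, based on the fixed ring of an automorphism. The earlier argument closest to ours is that of Launois, Lenagan and Rigal \cite[Section 2]{llr2}. They count all the $\hc$-primes of a partition subalgebra by removing a corner, and recover a known recurrence for Cauchon diagrams \cite[Remark 4.2]{w}. They do not consider ranks. What we add is the tracking of ranks through this step, and the resulting recurrence and its solution. The only results on quantum matrices that we use without proof are the basic facts (F1)--(F3) below.

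\section{$\hc$-invariant prime ideals in $\mmnk$.}

The following conventions are in force from now on.

\begin{itemize}
\item $\K$ is a field, $q\in\K^*$ is not a root of unity, and $m,n\geq 0$ are integers.

\item $R_{m,n}=\mmnk$ is the $\K$-algebra with generators $Y_{\ia}$ ($1\leq i\leq m$, $1\leq\alpha\leq n$) and the following relations, for $i<j$ and $\alpha<\beta$:
$$Y_{i,\beta}Y_{\ia}=q^{-1}Y_{\ia}Y_{i,\beta},\qquad
Y_{j,\alpha}Y_{\ia}=q^{-1}Y_{\ia}Y_{j,\alpha},\qquad
Y_{j,\alpha}Y_{i,\beta}=Y_{i,\beta}Y_{j,\alpha},$$
$$Y_{j,\beta}Y_{\ia}=Y_{\ia}Y_{j,\beta}-(q-q^{-1})Y_{i,\beta}Y_{j,\alpha}.$$
In particular, $R_{0,n}=R_{m,0}=\K$.

\item $\hc=(\K^*)^{m+n}$ acts by automorphisms, with $(\lambda_1,\dots,\lambda_m,\mu_1,\dots,\mu_n).Y_{\ia}=\lambda_i\mu_\alpha Y_{\ia}$.

\item For a $k\times k$ matrix $N$, we put $\detq N=\sum_{\sigma\in S_k}(-q)^{l(\sigma)}N_{1,\sigma(1)}\cdots N_{k,\sigma(k)}$, where $l(\sigma)$ is the length of $\sigma$. The quantum minors are the $\detq$ of the square submatrices of $(Y_{\ia})$. The minor of size $0$ is $1$.

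\item The rank of a matrix over a skew-field is the dimension of its left row space, or equally of its right column space. It is also the largest size of an invertible square submatrix, and it does not change when the skew-field is enlarged.
\end{itemize}

We shall use three standard facts.

\begin{itemize}
\item[(F1)] $R_{m,n}$ is an iterated Ore extension of $\K$, the generators being adjoined in lexicographic order. Each stage is thus a Noetherian domain, presented by the relations among its own generators.

\item[(F2)] Every prime ideal of $R_{m,n}$ is completely prime. (See \cite[Theorem 3.2]{gl4} for $m=n$; any $R_{m,n}$ is a factor of a square one.)

\item[(F3)] Let $N$ be a nonempty square submatrix of $(Y_{\ia})$. Let $\widetilde N$ be the matrix whose $(\alpha,i)$ entry is $(-q)^{\alpha-i}$ times the $\detq$ of $N$ with its $i$th row and $\alpha$th column removed. Then $N\widetilde N=(\detq N)\,\mathrm{Id}$. (See \cite[Corollary 4.4.4]{pw}, with $q$ and $q^{-1}$ exchanged.)
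\end{itemize}

For any algebra $A$ on which $\hc$ acts, $\hspec(A)$ will be the set of $\hc$-invariant \emph{completely} prime ideals of $A$. By (F2), this is the usual set of $\hc$-primes when $A=R_{m,n}$.

Each defining relation is homogeneous in the generators of any given row or column. So factoring out a row or a column just erases it from the presentation. For example, the factor of $R_{m,n}$ by any $d$ of its columns is $R_{m,n-d}$, compatibly with the torus actions.

\subsection{Quantum minors and rank over a skew-field.}
\label{secrank}

\begin{nota}\rm
Let $A$ be one of the stages in (F1), and let $P\in\hspec(A)$. We write $F_P$ for the skew-field of fractions of $A/P$, and $M_P$ for the array formed by the elements $y_{\ia}=Y_{\ia}+P$ of $F_P$, where $Y_{\ia}$ runs over the generators of $A$. When $M_P$ contains the whole upper left $j\times k$ block, $\rho_{j,k}(P)$ denotes the rank of that block. An empty column counts as a zero column.
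\end{nota}

The link between quantum minors and linear algebra over a skew-field is classical (see, for instance, \cite{kl}). We need only the following form of it.

\begin{lem}
\label{lemrank}
An $\hc$-prime $P$ of $R_{m,n}$ has rank $t$ if and only if $\rho_{m,n}(P)=t$.
\end{lem}

\preuve It is enough to show that a square submatrix $N$ of $M_P$ is invertible over $F_P$ exactly when $\detq N\neq0$. We use induction on the size of $N$, size $0$ being trivial. If $\detq N\neq 0$, then $N$ is invertible by (F3). Conversely, if $N$ is invertible, then it has an invertible submatrix of size one less. So $\widetilde N\neq0$ by induction, and $(\detq N)\,\mathrm{Id}=N\widetilde N\neq0$. \fin

\subsection{Removing the last entry.}
\label{seccorner}

For the rest of Section 2, we assume that $m\geq1$. For $0\leq\beta\leq n$, let $A_\beta$ be the subalgebra of $R_{m,n}$ generated by the first $m-1$ rows and by $Y_{m,1},\dots,Y_{m,\beta}$. Thus $A_0=R_{m-1,n}$ and $A_n=R_{m,n}$.

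In this subsection we fix $\beta$ with $1\leq\beta\leq n$, and we put
$$A=A_\beta,\qquad B=A_{\beta-1},\qquad X=Y_{m,\beta}.$$
By (F1), $A=\bigoplus_{k\geq0}BX^k$. We call a position $(\ia)$ \textbf{inner} if $i<m$ and $\alpha<\beta$. Let $h\in\hc$ have $\lambda_m=\mu_\beta=q^{-1}$ and all other coordinates equal to $1$. Then $h(X)=q^{-2}X$, and the generators of $B$ satisfy
\begin{equation}
\label{rel}
XY_{\ia}=\begin{cases}
Y_{\ia}X-(q-q^{-1})Y_{i,\beta}Y_{m,\alpha}&\text{if $(\ia)$ is inner,}\\
h(Y_{\ia})X&\text{otherwise.}
\end{cases}
\end{equation}
Since $h$ fixes the inner generators, we have $Xb\in h(b)X+B$ for all $b\in B$.

\begin{obs}
\label{obszero}
If $P\in\hspec(A)$ contains $X$, then column $\beta$ or row $m$ of $M_P$ is zero.
\end{obs}

\preuve By (\ref{rel}), $y_{i,\beta}\,y_{m,\alpha}=0$ in the skew-field $F_P$ for all $i<m$ and $\alpha<\beta$. \fin

\begin{prop}[Cauchon]
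\label{propcorner}
There is a bijection $P\mapsto P'$ from $\{P\in\hspec(A)\mid X\notin P\}$ onto $\hspec(B)$ with the following property. For each $P$, there is an embedding $F_{P'}\subseteq F_P$ under which the entries of $M_{P'}$ are
\begin{equation}
\label{pivot}
y'_{\ia}=\begin{cases}
y_{\ia}-y_{i,\beta}\,y_{m,\beta}^{-1}\,y_{m,\alpha}&\text{if $(\ia)$ is inner,}\\
y_{\ia}&\text{otherwise.}
\end{cases}
\end{equation}
\end{prop}

\preuve It follows from (\ref{rel}) that $X^kY\in AX^{k-1}$ and $YX^k\in X^{k-1}A$ for every generator $Y$ of $A$ and every $k\geq1$. Hence the powers of $X$ form an Ore set, and the localization is $\wA=\bigoplus_{k\in\Z}BX^k$. The action of $\hc$ extends to $\wA$. We consider the automorphism $\tau$ of $\wA$ and its fixed ring $C$:
$$\tau(a)=Xh^{-1}(a)X^{-1},\qquad C=\{a\in\wA\mid\tau(a)=a\}.$$
As $X$ is an $\hc$-eigenvector, $\tau$ commutes with $\hc$. So $C$ is $\hc$-stable, and $Xc=h(c)X$ for all $c\in C$. Also, $\tau(X)=q^2X$.

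\smallskip
\emph{Step 1: $C$ is isomorphic to $B$.} For $b\in B$, we have $\tau(bX^k)\in q^{2k}bX^k+BX^{k-1}$. Since $q$ is not a root of unity, the top term of a nonzero element of $C$ must therefore have $k=0$. Thus $C\subseteq\bigoplus_{k\leq0}BX^k$, and the map $\pi:C\to B$ which takes the coefficient of $X^0$ is injective. It is clearly $\hc$-equivariant. It is multiplicative because, for $c=\sum_{k\leq0}b_kX^k$ and $c'$ in $C$, we have $cc'=\sum_{k\leq 0}b_kh^k(c')X^k$ with $h^k(c')\in C$.

If $Y_{\ia}$ is a non-inner generator of $B$, then $Y'_{\ia}:=Y_{\ia}$ lies in $C$ by (\ref{rel}). If $(\ia)$ is inner, put
$$V=Y_{i,\beta}X^{-1}Y_{m,\alpha}=q\,Y_{i,\beta}Y_{m,\alpha}X^{-1}.$$
Then $\tau(V)=q^{-2}V$, while (\ref{rel}) gives $\tau(Y_{\ia})=Y_{\ia}-(1-q^{-2})V$. Hence $Y'_{\ia}:=Y_{\ia}-V$ lies in $C$. In both cases $\pi(Y'_{\ia})=Y_{\ia}$, so $\pi$ is an isomorphism.

\smallskip
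\emph{Step 2: the $\hc$-invariant ideals of $\wA$ come from $C$.} The subalgebra $\sum_{k\in\Z}CX^k$ contains $X^{\pm1}$ and the $Y'_{\ia}$. So it contains the $Y_{\ia}$, and it is equal to $\wA$. Now $\tau$ acts on $CX^k$ as the scalar $q^{2k}$, and these scalars are distinct. Thus the sum is direct, that is, $\wA=C[X^{\pm1};h]$.

An $\hc$-invariant ideal $I$ of $\wA$ is stable under $\tau$, so it is the sum of its intersections with the eigenspaces $CX^k$. This gives $I=\bigoplus_k(I\cap C)X^k$. Conversely, if $J$ is an $\hc$-invariant ideal of $C$, then $\bigoplus_kJX^k$ is an $\hc$-invariant ideal of $\wA$. The factor by this ideal is $(C/J)[X^{\pm1};h]$, which is a domain if and only if $C/J$ is. Hence $I\mapsto I\cap C$ is a bijection from $\hspec(\wA)$ onto $\hspec(C)$.

\smallskip
\emph{Step 3: conclusion.} Since $A$ is Noetherian, $P\mapsto P\wA$ is a bijection from $\{P\in\hspec(A)\mid X\notin P\}$ onto $\hspec(\wA)$, and $\wA/P\wA\subseteq F_P$. So $P'=\pi(P\wA\cap C)$ defines the required bijection. The embedding $B/P'\simeq C/(P\wA\cap C)\subseteq F_P$ sends the class of $Y_{\ia}$ to that of $Y'_{\ia}$, which is (\ref{pivot}). \fin

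Formula (\ref{pivot}) can be read as a row operation or as a column operation. We use both readings.

\begin{lem}
\label{lemgauss}
Let $P\in\hspec(A)$ with $X\notin P$.
\begin{enumerate}
\item If $k<\beta$, then $\rho_{m,k}(P)=\rho_{m,k}(P')$. Moreover, among the first $\beta-1$ columns, $M_P$ and $M_{P'}$ have the same zero columns.
\item $\rho_{m,\beta}(P)=1+\rho_{m-1,\beta-1}(P')$.
\item If $\beta\leq k\leq n$, then $\rho_{m-1,k}(P)=\rho_{m-1,k}(P')$.
\end{enumerate}
\end{lem}

\preuve In the upper left $m\times\beta$ block of $M_P$, subtract from each row $i<m$ the left multiple of row $m$ by $y_{i,\beta}y_{m,\beta}^{-1}$. These row operations are invertible. They turn the first $\beta-1$ columns into those of $M_{P'}$, which proves 1. They turn column $\beta$ into $(0,\dots,0,y_{m,\beta})^T$, which proves 2.

For 3, take the upper left $(m-1)\times k$ block of $M_P$, and subtract from each column $\alpha<\beta$ the right multiple of column $\beta$ by $y_{m,\beta}^{-1}y_{m,\alpha}$. The result is the same block of $M_{P'}$. \fin

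\subsection{Removing the last row.}
\label{secrow}

\begin{prop}
\label{proprow}
There is a bijection $P\mapsto(\beta,Q)$ between
\begin{itemize}
\item the $\hc$-primes $P$ of $R_{m,n}$ such that $M_P$ has no zero column, and
\item the pairs $(\beta,Q)$, where $0\leq\beta\leq n$ and $Q$ is an $\hc$-prime of $R_{m-1,n}$ such that each of the first $\beta$ columns of $M_Q$ is nonzero.
\end{itemize}
Under this bijection, for $0\leq k\leq n$,
$$\rho_{m,k}(P)=\begin{cases}
\rho_{m-1,k}(Q)&\text{if }k\leq\beta,\\
1+\rho_{m-1,k-1}(Q)&\text{if }k>\beta.
\end{cases}$$
\end{prop}

\preuve Let $\mathcal{P}_\beta\subseteq\hspec(A_\beta)$ and $\mathcal{Q}_\beta\subseteq\hspec(A_0)$ consist of the ideals for which each of the first $\beta$ columns is nonzero. Then $\mathcal{P}_0=\mathcal{Q}_0$.

Let $\beta\geq1$. By Observation \ref{obszero}, the members of $\mathcal{P}_\beta$ that contain $Y_{m,\beta}$ are those that contain the whole last row. Factoring out this row identifies them with the members of $\mathcal{Q}_\beta$. For an ideal that does not contain $Y_{m,\beta}$, column $\beta$ is automatically nonzero. So, by Proposition \ref{propcorner} and Lemma \ref{lemgauss}(1), $P\mapsto P'$ maps the remaining members of $\mathcal{P}_\beta$ bijectively onto $\mathcal{P}_{\beta-1}$. Thus $\mathcal{P}_\beta\simeq\mathcal{Q}_\beta\sqcup\mathcal{P}_{\beta-1}$, and so $\mathcal{P}_n\simeq\bigsqcup_{\beta=0}^n\mathcal{Q}_\beta$.

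Explicitly, we start from $P_n=P$ and set $P_{\gamma-1}=(P_\gamma)'$, until we reach an ideal $P_\beta$ whose last row is zero or empty. Erasing this row gives $Q$. If $k\leq\beta$, then part 1 of Lemma \ref{lemgauss} applies at each step, and
$$\rho_{m,k}(P)=\rho_{m,k}(P_\beta)=\rho_{m-1,k}(Q).$$
If $k>\beta$, then parts 1, 2 and 3, in this order, give
$$\rho_{m,k}(P)=\rho_{m,k}(P_k)=1+\rho_{m-1,k-1}(P_{k-1})=1+\rho_{m-1,k-1}(Q).\eqno\blacksquare$$

Since zero columns can be erased, Proposition \ref{proprow} shows, by induction on $m$, that all the sets $\hspec(R_{m,n})$ are finite.

\section{Number of rank $t$ $\hc$-invariant prime ideals in $\mmnk$.}
\label{seccount}

We now translate Proposition \ref{proprow} into an identity between polynomials, and derive the formula from it.

\subsection{A recurrence on the number of rows.}

Let $u,v,z$ be commuting indeterminates. The variable $u$ will mark the columns whose rank is being measured, $v$ the other columns, and $z$ the rank.

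\begin{defi}\rm
For $m\geq0$, let $L_m:\Z[u,v]\to\Z[z]$ be the $\Z$-linear map given by
$$L_m(u^kv^s)=\sum_Pz^{\rho_{m,k}(P)}\qquad(k,s\geq0),$$
where $P$ runs over the $\hc$-primes of $R_{m,k+s}$ such that $M_P$ has no zero column.
\end{defi}

When $m=0$, every column is zero. Hence $L_0$ is evaluation at $u=v=0$.

\begin{obs}
\label{obsfree}
In the above sum, let us allow $k'$ specified columns among the first $k$, and $s'$ specified columns among the last $s$, to be either zero or nonzero. Then the sum becomes
$$L_m\big(u^{k-k'}(u+1)^{k'}\,v^{s-s'}(v+1)^{s'}\big).$$
In particular, $L_m\big((u+1)^n\big)$ is the sum of $z^{\rho_{m,n}(P)}$ over all $P\in\hspec(R_{m,n})$.
\end{obs}

\preuve Sort the ideals according to their set of zero columns, and erase these columns. This does not affect the rank being measured. \fin

For $f\in\Z[u]$ and $g\in\Z[v]$, we put
$$\Delta f=f(u+1)-f(u),\qquad g^+=(v+1)\,g(v+1).$$

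\begin{prop}
\label{proprec}
For $m\geq1$, $f\in\Z[u]$ and $g\in\Z[v]$, we have
$$L_m(fg)=L_{m-1}\big(f\cdot(g^+-vg)\big)+z\,L_{m-1}\big(\Delta f\cdot g^+\big).$$
\end{prop}

\preuve By linearity, we may take $f=u^k$ and $g=v^s$. We apply Proposition \ref{proprow} with $n=k+s$, and we sum over $Q$ by means of Observation \ref{obsfree}. The pairs with $\beta\geq k$ contribute
$$\sum_{\beta=k}^{k+s}L_{m-1}\big(u^k\,v^{\beta-k}(v+1)^{k+s-\beta}\big)
=L_{m-1}\Big(u^k\big((v+1)^{s+1}-v^{s+1}\big)\Big).$$
For the pairs with $\beta<k$, only the first $k-1$ columns of $M_Q$ are measured, and the other $s+1$ columns are unconstrained. These pairs contribute
$$z\sum_{\beta=0}^{k-1}L_{m-1}\big(u^\beta(u+1)^{k-1-\beta}\,(v+1)^{s+1}\big)
=z\,L_{m-1}\Big(\big((u+1)^k-u^k\big)(v+1)^{s+1}\Big).\eqno\blacksquare$$

\subsection{The formula.}

The Stirling numbers of the second kind satisfy (see \cite{stanley})
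$$S(i+1,t+1)=(t+1)S(i,t+1)+S(i,t),\qquad
S(i,k)=\frac{1}{k!}\sum_{j=0}^k(-1)^{k-j}\binom kj j^i.$$
Since $(j+1)\binom{t+1}{j+1}=(t+1)\binom tj$, the second identity gives
\begin{equation}
\label{stirling}
t!\,S(n+1,t+1)=\sum_{j=0}^t(-1)^{t-j}\binom tj(j+1)^n=\Delta^t(u+1)^n\big|_{u=0}.
\end{equation}

\begin{theo}
\label{main}
For all $m,n,t\geq0$, the number of $\hc$-primes of rank $t$ in $\mmnk$ is
$$(t!)^2\,S(m+1,t+1)\,S(n+1,t+1).$$
In particular, $\mnk$ has exactly $\big(t!\,S(n+1,t+1)\big)^2$ $\hc$-primes of rank $t$.
\end{theo}

\preuve Fix $n$. For $i,t\geq0$, put
$$f_t=\Delta^t(u+1)^n,\qquad g_t=(v+1)(v+2)\cdots(v+t),\qquad \ell_{i,t}=L_i(f_tg_t),$$
with $g_0=1$. By Lemma \ref{lemrank} and Observation \ref{obsfree}, the number we want is the coefficient of $z^t$ in $\ell_{m,0}$.

We have $\Delta f_t=f_{t+1}$, $g_t^+=g_{t+1}$ and $g_{t+1}-vg_t=(t+1)g_t$. So Proposition \ref{proprec} reads
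$$\ell_{i,t}=(t+1)\,\ell_{i-1,t}+z\,\ell_{i-1,t+1}\qquad(i\geq1).$$
Together with the recurrence for the Stirling numbers, this gives, by induction on $i$,
$$\ell_{m,0}=\sum_{t=0}^{i}S(i+1,t+1)\,z^t\,\ell_{m-i,t}\qquad(0\leq i\leq m).$$
It remains to take $i=m$, and to note that $\ell_{0,t}=f_t(0)\,g_t(0)=(t!)^2S(n+1,t+1)$ by (\ref{stirling}). \fin

\begin{rem}\rm
For $m=n=2$ and $m=n=3$, the polynomial $\ell_{m,0}$ is $1+9z+4z^2$ and $1+49z+144z^2+36z^3$ respectively, which gives the known totals $14$ and $230$. In general, setting $z=1$ gives the expression found by Arakawa and Kaneko \cite[Theorem 2]{kaneko2} for the poly-Bernoulli number $B_n^{(-m)}$. Thus Cauchon's count of all the $\hc$-primes, which is an ingredient of the proof in \cite{lau}, is here a consequence.
\end{rem}

\end{document}
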